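# Hexagon Formation Without Squares or Stripes in Vertically Vibrated Granular Layers

Claude

*Autonomous unpublished manuscript*

## Abstract

Ko, Jeong, and Moon found hexagons in simulations of a grain-transfer map when a square-forming and a stripe-forming condition alternate. We prove that neither condition is needed when grains hop a short distance compared with the wavelength. At equal transfer strength, any two different mobility exponents lower the hexagon threshold in proportion to their difference, and leave the threshold of stripes and squares unchanged. In the resulting window each condition alone flattens the layer, while their alternation produces an attracting hexagonal pattern. We obtain its amplitude and prove that the peak phase follows the more mobile step. Alternating the transfer strength alone also produces hexagons. For a weak linear mobility law, we prove the splitting of thresholds at the ratio of diffusion length to hop range used in the original simulations.

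## I. Introduction

Stripes, squares, and hexagons recur in many driven systems [1], and a layer of grains on a vibrating plate shows all three [2,3]. Its hexagons appear when successive collisions with the plate become unequal [2]. The usual explanation is that unequal collisions break the sign symmetry of a subharmonic amplitude and so admit a quadratic term [2,4]. Order parameter equations [5] and continuum coupled maps [6] produce hexagons from smooth nonlinearities. The model of Ref. [7] follows the transfer of grains and produces squares.

Ko, Jeong, and Moon (KJM) [8] gave the grains a mobility that depends on the rank of their position among its neighbors. They observed hexagons when a high-mobility, square-forming condition alternated with a low-mobility, stripe-forming one. They interpreted the hexagons as a compromise between the two patterns.

That conclusion rests on simulation, and standard amplitude equations cannot test it. Rank does not change when a profile is rescaled, so the map has no Taylor expansion about the flat state. Two related effects are known elsewhere. Switching between two pattern-free dynamics can create patterns [9,10], and terms such as $|u|$ can shift an instability threshold [11,12]. These works concern smooth equations or pointwise nonlinearities. We know of no earlier rigorous analysis of the KJM map.

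In this paper we derive a sharp criterion for hexagons in that map. Section II recalls the model and fixes the scaling. Section III states and proves the results and compares them with earlier work.

## II. Model

The density $\sigma\ge0$ has mean $\sigma_0$ on a periodic box. We write $\langle\cdot\rangle$ for the box average and $E$ for the average over $z$ in the unit disk. A prime denotes evaluation at $r+Rz$, where $R$ is the hop range. One collision consists of two stages [8].

*The First Stage.*— The status of a position and the demand on it are

$$
s=E\,\mathbf 1[\sigma'<\sigma],\qquad \Sigma=\alpha M(s)\,E\,G\big((\sigma-\sigma')_+\big),
$$

with $\Sigma=0$ when $s=0$. The amount $\min(\Sigma,\sigma)$ leaves $r$ and is spread over the disk in proportion to $G((\sigma-\sigma')_+)$. We say that the *cap* is active where $\Sigma>\sigma$.

We take $G(x)=x+cx^2$ with $c\ge0$. The mobility $M$ may be any positive continuous function on $(0,1]$ that is $C^1$ near $1/2$. Its exponent is

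$$
\varepsilon=\frac{M'(1/2)}{2M(1/2)} .
$$

This covers the KJM law $M=s^\varepsilon$ for every real $\varepsilon$. Smaller $\varepsilon$ means higher mobility. A *condition* is a pair $(\alpha,M)$.

*The Second Stage.*— The density is smoothed by $K=\exp(\tau\nabla^2)$, where $\tau=Dt_d$. Its Fourier multiplier is $K_k=e^{-\tau k^2}$.

Lengths are measured so that the onset wavenumber is 1. For mean-zero profiles we use the norm

$$
\|u\|^2=\sum_k K_k^{-1}|\hat u_k|^2 .
$$

It controls every derivative, and profiles of finite norm are real analytic. The associated inner product of $v$ and $Ky$ is $\langle vy\rangle$.

Let $V$ be the span of the plane waves of the box with $|k|=1$. We call $U\in V$ *regular* if its Hessian is a nonzero matrix at each critical point. With unit vectors $e_1+e_2+e_3=0$, put

$$
h=\sum_{j=1}^3\cos(e_j\cdot r).
$$

The profile $h$ is the peak phase of a hexagon, and $-h$ is the cellular phase. It satisfies $-3/2\le h\le3$ and $\langle h^2\rangle=\langle h^3\rangle=3/2$. It is regular, since $\nabla^2h=-h$ and its critical values are $3,-1,-3/2$.

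*Short Hops.*— Let $R=\delta\to0$, with the box, $c$, $\sigma_0$, and the mobility laws fixed. Conditions $i=1,2$ alternate, with

$$
\alpha_i=\frac{8a(1+\delta\lambda_i)}{\delta^2M_i(1/2)},\qquad \sigma=\sigma_0(1+\gamma\delta u),\qquad \gamma=\frac{3\pi}{16}. \tag{1}
$$

For constant mobility and small amplitude, the limiting multiplier is $K_k(1-ak^2)$. It first reaches $-1$, at $|k|=1$, when

$$
\tau=1+e^{-\tau}\approx1.278,\qquad a=1+e^\tau\approx4.59 .
$$

By convexity, $ak^2\le1+e^{\tau k^2}$, with equality only at $|k|=1$. We write $F_i$ for step $i$ acting on $u$, and $\Phi=F_2F_1$.

## III. Analytical Results and Discussion

Define the mean drive $\lambda$, the bias $\beta$, and two constants:

$$
\lambda=\lambda_1+\lambda_2,\quad \beta=\frac{4(\varepsilon_1-\varepsilon_2)}{3\pi},\quad I=\frac{\langle h|\nabla h|\rangle}{\langle h^2\rangle},\quad p_*=\max|\nabla h| .
$$

Lemma 3 below gives $0.10<I<0.47$ and $p_*\approx1.760$.

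**Theorem 1 (flattening).** Let $\mathcal S$ be the class of profiles invariant under a given, possibly trivial, group of isometries of the box. Suppose that

$$
\lambda\langle U^2\rangle+\beta\langle U|\nabla U|\rangle<0\quad\text{for all nonzero }U\in V\cap\mathcal S. \tag{2}
$$

Suppose also that these $U$ are all regular, or that both $M_i$ are bounded. Then $\limsup_n\|u_{2n}\|\to0$ as $\delta\to0$, uniformly over all initial densities in $\mathcal S$.

A stripe, square, or rhombic profile in $V$ contains at most two pairs of wave vectors. It is regular, and a translation sends it to its negative, so $\langle U|\nabla U|\rangle=0$. These patterns therefore flatten for every $\lambda<0$, whatever the bias. Profiles with the symmetry of $h$ flatten for $\lambda<-|\beta|I$.

**Theorem 2 (hexagons).** Let the box be any period cell of $h$, of any size. Let $\chi=\pm1$ satisfy $\lambda+\chi\beta I>0$, and put $H=\chi h/(ap_*)$.

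(a) There is a $C^2$ neighborhood of $H$, independent of $\delta$, with the following property. For each $\rho>0$ and all sufficiently small $\delta$, every orbit starting there has $u_{2n}$ within $2\rho$ of a translate of $H$ for all large $n$. No symmetry is imposed on the initial profile.

(b) For small $\delta$ there is an exact period-2 orbit with all the symmetries of $h$. Its two phases tend to $H$ and $-H$ as $\delta\to0$.

The hexagon threshold is thus $\lambda=-|\beta|I$, and it is negative exactly when $\varepsilon_1\ne\varepsilon_2$. Take

$$
-|\beta|I<\lambda<0,\qquad \lambda_1=\lambda_2 .
$$

Either condition repeated alone has zero bias. It flattens stripes, squares, and hexagons, and it flattens every profile in every box if its mobility is bounded. Alternating the two nevertheless gives hexagons.

In this window $\chi=\operatorname{sgn}\beta$. The step with the larger exponent acts on the peak phase, so **the peak phase follows the more mobile step**, as KJM observed. The signs of the exponents are irrelevant. The pair $(3,-3)$ works, and so does the pair $(3,1)$ of two low-mobility conditions.

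*The Transfer Integral.*— For a test function $\phi$, put

$$
w_\phi=\frac{\phi-\phi'}{\delta},\quad w=w_u,\quad g=\frac{G(\sigma_0\gamma\delta^2w_+)}{\sigma_0\gamma\delta^2},\quad m=\frac{M_i(s)}{M_i(1/2)} .
$$

Then exactly $F_iu=K(u-y)$, where $\langle\phi y\rangle=\langle j_\phi\rangle$ and

$$
j_\phi=\min(\tilde\Sigma,\tilde\sigma)\,\frac{E[gw_\phi]}{\gamma Eg},\qquad \tilde\Sigma=8\gamma a(1+\delta\lambda_i)\,m\,Eg,\qquad \tilde\sigma=\frac{\sigma}{\sigma_0}. \tag{3}
$$

The cap gives the bound

$$
|j_\phi|\le\gamma^{-1}\tilde\sigma\sup|\nabla\phi|, \tag{4}
$$

and $\langle\tilde\sigma\rangle=1$.

Let $\mathcal K$ be the closure of the set of all $K(u-y)$ with $\|u\|\le C_0$ and $|\langle\phi y\rangle|\le\gamma^{-1}\sup|\nabla\phi|$. The operator $K$ is a compact strict contraction on mean-zero profiles. For large $C_0$, the set $\mathcal K$ is therefore compact and convex, and for small $\delta$ it is invariant and absorbs every orbit.

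Write $p=|\nabla u|$ and $n=\nabla u/p$. Define

$$
F_0u=K(u-y_0(u)),\qquad \langle\phi\,y_0(u)\rangle=\langle\min(ap,1)\,n\cdot\nabla\phi\rangle,
$$

$$
\mathcal C=\{U\in V:\ a|\nabla U|\le1\}.
$$

Then $F_0U=-U$ on $\mathcal C$. Finally, put

$$
\kappa_U=\nabla\cdot\frac{\nabla U}{|\nabla U|},\qquad T(U,\phi)=-\langle\kappa_U\nabla U\cdot\nabla\phi\rangle .
$$

The integrand is bounded, and $T(-U,\phi)=T(U,\phi)$.

Let $U_{nn}$ be the second derivative along the gradient. The field $|\nabla U|\nabla U$ has divergence $|\nabla U|(\nabla^2U+U_{nn})$, whose mean is zero. Also $\kappa_U|\nabla U|=\nabla^2U-U_{nn}$. Together these give

$$
T(U,U)=2\langle U|\nabla U|\rangle\qquad(U\in V). \tag{5}
$$

**Lemma 1.** Let $\delta\to0$.

(a) If $u_\delta\to u$ in $C^2$, and each $u_\delta$ is zero or has level sets of zero area, then $F_iu_\delta\to F_0u$ in norm.

(b) Suppose $u_\delta\in\mathcal K$ tends to a nonzero $U\in\mathcal C$, and either $U$ is regular or $M_i$ is bounded. Then

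$$
F_iu_\delta=F_0u_\delta-\delta Kf_i(U)+o(\delta),
$$

$$
\langle\phi f_i(U)\rangle=a\lambda_i\langle\nabla U\cdot\nabla\phi\rangle+\frac{2a\varepsilon_i}{3\pi}T(U,\phi).
$$

*Proof.* It suffices to estimate $\langle j_\phi\rangle$ uniformly over $\|\phi\|_{C^2}\le1$.

First we show that low status is rare. In a square of diameter $\delta$, consider the set where $s<t$. Each of its points sees all the lower points of the set. Letting the point approach the supremum of $u_\delta$ on the set, we obtain

$$
\text{area}\{s<t\}\le t\pi\delta^2\quad\text{in each such square.} \tag{6}
$$

We also use the disk averages

$$
E(z\cdot\xi)_+=\frac{2|\xi|}{3\pi},\qquad E[(z\cdot\xi)_+\,z\cdot\zeta]=\frac{\xi\cdot\zeta}{8}.
$$

(a) Where $\nabla u\ne0$, we have $s\to1/2$ and $j_\phi\to\min(ap,1)\,n\cdot\nabla\phi$. Where $\nabla u=0$ and $s\ge t$, we have $j_\phi\to0$. The set $\{s<t\}$ has area $O(t)$ by Eq. (6). Use the bound (4), and let $t\to0$ last.

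(b) Here $p$, $n$, and $w$ refer to $u_\delta$, and $g=w_+(1+O(\delta^2))$. Put $j^0_\phi=8a(1+\delta\lambda_i)E[w_+w_\phi]$. Exchanging the two ends of a hop gives

$$
\langle j^0_\phi\rangle=4a(1+\delta\lambda_i)\langle E[ww_\phi]\rangle=a(1+\delta\lambda_i)\langle\nabla u_\delta\cdot\nabla\phi\rangle+O(\delta^2).
$$

It remains to average

$$
\mathcal R=j_\phi-j^0_\phi+(ap-1)_+\,n\cdot\nabla\phi .
$$

Let $Z=\{p<L\delta\}$, with $L$ large and fixed. Outside $Z$, the level line through $r$ stays within $O(\delta^2/p)$ of its tangent across the disk. Hence $s-1/2=O(\delta/p)$. At a point with $\nabla U\ne0$, the area between the level line and its tangent gives

$$
s-\tfrac12=-\frac{\delta\kappa_U}{3\pi}+o(\delta).
$$

Since $m'(1/2)=2\varepsilon_i$, the uncapped contribution to $\mathcal R/\delta$ is bounded outside $Z$. It tends almost everywhere to $-(2a\varepsilon_i/3\pi)\kappa_U\nabla U\cdot\nabla\phi$.

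Outside $Z$ we also have $\tilde\Sigma-\tilde\sigma=ap-1+O(\delta)$, and the last factor of $j_\phi$ in Eq. (3) equals $n\cdot\nabla\phi+O(\delta/p)$. The flux withheld by the cap therefore differs from $(ap-1)_+n\cdot\nabla\phi$ by $O(\delta)$. Both quantities eventually vanish at every point with $a|\nabla U|<1$. This is almost every point, because $|\nabla U|^2$ is analytic and nonconstant. Dominated convergence yields the stated $T$ term.

On $Z$ we have $j^0_\phi=O(\delta)$. If $M_i$ is bounded, then also $j_\phi=O(\delta)$, and the area of $Z$ tends to zero.

If $U$ is regular, some component of $\nabla u_\delta$ has gradient bounded below near each critical point of $U$. So $Z$ and its $\delta$-neighborhood have area $O(\delta)$. On $Z\cap\{s\ge t\}$ we have $|j_\phi|\le C_t\delta$. The rest of $Z$ has area $O(t\delta)$ by Eq. (6), and Eq. (4) applies there. The total is $O(C_t\delta^2+t\delta)$, which is $o(\delta)$ because $t$ is arbitrary. ∎

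*Contraction at Onset.*— The next lemma is a weighted form of a standard estimate for gradient steps [13].

**Lemma 2.** Let $A$ be a Fourier multiplier with $0<A_k\le1+K_k^{-1}$, with equality only at $|k|=1$. If $v$ and $y$ have mean zero and $\langle yv\rangle\ge\langle yA^{-1}y\rangle$, then $\|K(v-y)\|\le\|v\|$. Equality requires $v\in V$ and $y=Av$.

In particular, for $H\in\mathcal C$,

$$
\|F_0u+H\|\le\|u-H\|,\quad\text{strictly unless }u\in\mathcal C. \tag{7}
$$

*Proof.* Expanding mode by mode, $\|v\|^2-\|K(v-y)\|^2$ equals

$$
2\langle y(v-A^{-1}y)\rangle+\sum_k\left[(K_k^{-1}-K_k)\Big|\hat v_k-\frac{K_k\hat y_k}{1+K_k}\Big|^2+2\Big(\frac1{A_k}-\frac{K_k}{1+K_k}\Big)|\hat y_k|^2\right].
$$

Every term is nonnegative, which proves the first part.

For Eq. (7), take $A=-a\nabla^2$, $v=u-H$, and $y=y_0(u)-y_0(H)$. Then $y=-\nabla\cdot J$, with $J=a(\Pi\nabla u-\Pi\nabla H)$ and $\Pi$ the projection onto the disk of radius $1/a$. Projection onto a convex set gives $J\cdot\nabla v\ge|J|^2/a$. Therefore

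$$
\langle yv\rangle\ge\langle|J|^2\rangle/a\ge\langle yA^{-1}y\rangle .
$$

Equality in Eq. (7) forces $u\in V$ and $y_0(u)=Au$. Testing the latter against $u$ gives $\langle(ap-1)_+p\rangle=0$, so $u\in\mathcal C$. ∎

*Geometry of the Hexagon.*— The key fact is that $H$ is a corner of $\mathcal C$, apart from translations.

**Lemma 3.** (a) We have $p_*^2=(207+33\sqrt{33})/128$. The maximum is attained at $\pm x_0e_j$ and their lattice translates, where $\cos(x_0/2)=X_0=(\sqrt{33}-1)/8$.

(b) $0.10<I<0.47$.

(c) Let $H=\pm h/(ap_*)$. If $U\in\mathcal C$ and $U-H$ is orthogonal to $\partial_1h$ and $\partial_2h$, then $\langle H(U-H)\rangle\le-C^{-1}\|U-H\|$.

*Proof.* (a) Take $e_1=(1,0)$ and $r=(2x,2y/\sqrt3)$, and put $X=\cos x$, $Y=\cos y$. Then

$$
|\nabla h|^2=(1-X^2)(2X+Y)^2+3X^2(1-Y^2).
$$

On $Y=\pm1$ the maximum occurs at $|X|=X_0$ and has the stated value.

A maximum with $|Y|<1$ requires $q=X^2>1/4$. Maximizing over $Y$ gives the value $3q(8q-1-4q^2)/(4q-1)$. Its derivative is proportional to $(2q-1)(16q^2-14q+1)$. The candidates $q=1/2$ and $q=1$ give 3, and $q=(7+\sqrt{33})/16$ gives the stated value again.

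(b) Integration by parts gives $\langle h|\nabla h|^2\rangle=\langle h^3\rangle/2=3/4$. For $0\le x\le P$,

$$
|x-x^2/P-P/8|\le P/8. \tag{8}
$$

Apply this with $x=|\nabla h|$ and $P=p_*$. It shows that $\langle h|\nabla h|\rangle$ differs from $3/(4p_*)$ by at most $(p_*/8)\sqrt{3/2}$, which gives the bounds.

(c) Put $v=U-H$. At each point $r_l$ listed in (a), the inequality $|\nabla U|\le|\nabla H|$ implies $\nabla H\cdot\nabla v\le0$.

The functional $v\mapsto\sum_l\nabla H(r_l)\cdot\nabla v(r_l)$ annihilates plane waves outside the reciprocal lattice of $h$. On the six remaining waves it is invariant under rotation by $60^\circ$. It is therefore a positive multiple of $\langle Hv\rangle$, and

$$
\langle Hv\rangle=-C^{-1}\sum_l|\nabla H(r_l)\cdot\nabla v(r_l)| .
$$

As $V$ is finite dimensional, it suffices to show that this sum vanishes only for infinitesimal translations of $h$.

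Suppose it vanishes. Then $e_j\cdot\nabla v=0$ at $\pm x_0e_j$ and all their lattice translates. These equations separate according to the class of the wave vector modulo the reciprocal lattice.

Two distinct unit vectors in one class differ by a lattice vector of length $1$, $\sqrt3$, or $2$. In each case both are themselves lattice vectors. So a nonzero class contains at most one wave $k$. Its amplitude vanishes, because $k\cdot e_j\ne0$ for some $j$.

This leaves $v=\sum_j(c_j\cos e_j\cdot r+\bar c_j\sin e_j\cdot r)$, with real coefficients. Use $\cos x_0=-X_0/2$. The equations at $\pm x_0e_j$ become

$$
2X_0c_j+\tfrac12\sum_{l\ne j}c_l=0,\qquad \bar c_1+\bar c_2+\bar c_3=0 .
$$

The first system has the nonzero eigenvalues $2X_0+1$ and $2X_0-1/2$, so all $c_j=0$. The second equation describes exactly the translations. ∎

*Proof of Theorems 1 and 2.*— Consider sequences with $\delta\to0$, $u_\delta\to u$ in $\mathcal K$, and $H_\delta\to H$ in $\mathcal C$. Put

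$$
\Delta_\delta=\|\Phi u_\delta-H_\delta\|^2-\|u_\delta-H_\delta\|^2 .
$$

By Lemma 1(a) and Eq. (7), $\lim\Delta_\delta\le0$, and the limit is strictly negative if $u\notin\mathcal C$.

If $u=U\in\mathcal C$ and Lemma 1(b) applies, then Eq. (7) gives

$$
\|F_1u_\delta+H_\delta\|^2\le\|u_\delta-H_\delta\|^2+2\delta\langle(U-H)f_1(U)\rangle+o(\delta).
$$

The second step gives the same estimate with $-U$, $-H$, and $f_2$. Since $T$ is even in its first argument, the sum is

$$
\limsup\frac{\Delta_\delta}{\delta}\le2a\,\Omega(U,U-H),\qquad \Omega(U,\phi)=\lambda\langle U\phi\rangle+\frac\beta2T(U,\phi). \tag{9}
$$

Let $\mathcal O=\{0\}$ for Theorem 1, and let $\mathcal O$ be the set of translates of $H$ for Theorem 2. Write $d(u)$ for the distance to $\mathcal O$. We show that there is $\rho_0>0$ such that

$$
\Omega(U,U-H)<0 \tag{10}
$$

whenever $U\in\mathcal C$, $0<d(U)\le\rho_0$, and $H$ is a point of $\mathcal O$ nearest to $U$.

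For Theorem 1 we work within $\mathcal S$. There Eq. (10) is Eq. (2), by Eq. (5), and $\rho_0$ may be infinite.

For Theorem 2, the symmetry argument of Lemma 3(c) and Eq. (5) give

$$
\Omega(H,\phi)=(\lambda+\chi\beta I)\langle H\phi\rangle\qquad(\phi\in V).
$$

By dominated convergence, $\Omega(U,\cdot)\to\Omega(H,\cdot)$ as $U\to H$. A nearest point satisfies the orthogonality in Lemma 3(c). Hence

$$
\Omega(U,U-H)\le-C^{-1}\|U-H\|+o(\|U-H\|),
$$

which proves Eq. (10). Profiles near $H$ are regular.

Now fix $0<\rho<\rho_0/2$. For small $\delta$, the following hold on $\mathcal K$:

- $d(\Phi u)^2\le d(u)^2-C_\rho^{-1}\delta$ when $\rho\le d(u)\le\rho_0$;
- $d(\Phi u)\le2\rho$ when $d(u)\le\rho$.

If either failed along a sequence $\delta\to0$, compactness would give a convergent subsequence contradicting the estimates on $\Delta_\delta$ above.

The set $\{d\le2\rho\}$ is therefore invariant and absorbs $\{d\le\rho_0\}$. This proves Theorem 1. By Lemma 1(a), one cycle maps a small $C^2$ neighborhood of $H$ into $\mathcal K\cap\{d\le\rho_0\}$. This proves Theorem 2(a).

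For Theorem 2(b), repeat the argument in the class $\mathcal S$ of profiles with all the symmetries of $h$, taking $\mathcal O=\{H\}$. Here $U=tH$, and Eq. (10) holds for all $0<t<1$. The compact convex set $\mathcal K\cap\mathcal S\cap\{\|u-H\|\le2\rho\}$ is invariant.

Its profiles and their images under $F_1$ are analytic and nonconstant. Their status thus varies continuously at almost every point, and Eq. (4) makes $\Phi$ continuous. Schauder's theorem gives a fixed point. Let $\rho\to0$ to finish. ∎

In this symmetric class any $\rho_0<\|H\|$ is allowed. A hexagonal seed $tH$ with arbitrarily small fixed $t>0$ therefore grows, once $\delta$ is small enough.

*Unequal Strengths.*— Now replace $a$ by $a_i>1$ in Eq. (1), and let $L_i$ have the multiplier $\mu_i(k)=K_k(1-a_ik^2)$. Suppose that

$$
\mu_1(1)\mu_2(1)=1,\qquad |\mu_1(k)\mu_2(k)|<1\quad\text{for all other }k>0 .
$$

For example, take $a_{1,2}=1+e^{\tau\pm x}$ and $\tau=1+e^{-\tau}\cosh x$, with $x$ small. This puts a maximum of value 1 at $k=1$, and the strict inequality persists from $x=0$. Write $\mu_i=\mu_i(1)<0$ and $W_i=a_i/(a_i-1)$.

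**Theorem 3.** Theorem 2 holds with

$$
\lambda=W_1\lambda_1+W_2\lambda_2,\qquad \beta=\frac{4}{3\pi}(W_1\varepsilon_1-W_2\varepsilon_2).
$$

In the definitions of $H$ and $\mathcal C$, replace $a$ by $\max(a_1,|\mu_1|a_2)$. The second phase is $\mu_1H$.

Thus, even with one mobility law of nonzero exponent, unequal collision strengths sustain hexagons at $\lambda<0$.

*Proof.* Lemma 1 holds for each step with its own $a_i$. The limiting step is $u\mapsto L_iu+K\xi_i$. Here $\xi_i$ is the derivative of the convex functional $P_i=\langle(a_ip-1)_+^2\rangle/(2a_i)$, evaluated at the input of that step.

The area on which the cap acts tends to zero as $u\to H$. Hence $|\langle\phi\xi_i\rangle|\le\zeta\sqrt{P_i}\sup|\nabla\phi|$, with $\zeta\to0$.

Put $v=u-H$, and let $v_\perp$ be its component orthogonal to $V$. Let $v_1$ be the deviation of the intermediate profile from $\mu_1H$. Convexity gives $\langle v\xi_1\rangle\ge P_1$ and $\langle v_1\xi_2\rangle\ge P_2$.

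The limiting cycle $\Phi_0$ satisfies

$$
\Phi_0u-H=L_2L_1v+L_2K\xi_1+K\xi_2 .
$$

Moreover,

$$
L_2^2L_1v=\mu_2v+O(\|v_\perp\|),\qquad L_2L_1v=\mu_2v_1+O(\|v_\perp\|+\zeta\sqrt{P_1}).
$$

Squaring gives

$$
\|\Phi_0u-H\|^2\le\|v\|^2-(C^{-1}-C\zeta)\|v_\perp\|^2-(2|\mu_2|-C\zeta)(P_1+P_2).
$$

Near $H$, this replaces Eq. (7).

Since the cap acts on a vanishing area, an $O(\delta)$ change of input passes through the second step by $L_2$, up to $o(\delta)$. The first-order term in $\Delta_\delta$ is therefore

$$
2\delta\big\langle(U-H)\,[\,|\mu_2|f_1(U)-|\mu_1|f_2(-U)\,]\big\rangle .
$$

Because $|\mu_2|a_1=e^\tau W_1$ and $|\mu_1|a_2=e^\tau W_2$, this equals $2\delta e^\tau\Omega(U,U-H)$ with the new $\lambda$ and $\beta$. The rest of the proof is unchanged. ∎

*Finite Hops.*— We now take the KJM ratio $\tau=R^2/\pi^2$ and write $\sigma=\sigma_0(1+u)$. Put $B(x)=2J_1(x)/x$. With constant mobility, the onset is at

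$$
\alpha_c=\min_x\frac{1+e^{x^2/\pi^2}}{1-B(x)} .
$$

For $x\le6$, the logarithm of this quotient is strictly convex in $x^2$, since the second derivative of $B$ in $x^2$ is $J_3(x)/2x^3>0$. Its derivative in $x^2$ is

$$
\frac1{\pi^2(1+e^{-x^2/\pi^2})}-\frac{J_2(x)}{x^2(1-B(x))} .
$$

Tabulated values [14] give $0.0710-0.0775<0$ at $x=2.9$ and $0.0723-0.0698>0$ at $x=3$. For $x\ge6$ the quotient exceeds 19. The minimizer is therefore unique, and in our units $2.9<R<3$.

With $B_l=B(\sqrt l\,R)$, the same tables give $e^\tau>2.34$, $4.31<\alpha_c<4.51$, and

$$
0.226<B_1<0.259,\quad -0.1323<B_3<-0.1310,\quad -0.1073<B_4<-0.0922. \tag{11}
$$

We alternate the two linear laws

$$
M_{1,2}=1\pm\eta(s-\tfrac12),\qquad \alpha_1=\alpha_2=\alpha_c(1+\eta\lambda/2),
$$

and let $\eta\to0^+$ with $c\sigma_0=o(\eta)$. For $U\in V$ with status $s_U$, define

$$
Q_U=E(U-U')^2,\qquad \Gamma(U)=\frac{\langle(s_U-\frac12)Q_U\rangle}{(1-B_1)\langle U^2\rangle} .
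$$

This is odd in $U$, so it vanishes for stripes, squares, and rhombi.

**Theorem 4.** (a) $\Gamma(h)>0$.

(b) If $\lambda+\Gamma(U)<0$ for all nonzero $U\in V\cap\mathcal S$, every orbit in $\mathcal S$ flattens in the sense of Theorem 1.

(c) If $\lambda>-\Gamma(h)$, there is an exact hexagonal period-2 orbit whose phases tend to $\pm e^{-\tau}h/3$. Its peak phase follows the high-mobility step 2.

*Proof.* (a) Put $D=h-h'$, and write $\overline{(\cdot)}$ for $\langle E(\cdot)\rangle$. We have $h^2=3/2+h+h_3+h_4/2$, where $h_l$ is the sum of the three cosines of wavenumber $\sqrt l$. Therefore

$$
Q_h=\text{const}+(B_1-B_3)h+(1-2B_1+B_3)h^2+\tfrac12(B_4-B_3)h_4 .
$$

Since $s_h-1/2=\frac12E\operatorname{sgn}D$, exchanging the ends of a hop gives

$$
4\langle(s_h-\tfrac12)Q_h\rangle=(B_1-B_3)\overline{|D|}+(1-2B_1+B_3)\overline{|D|(h+h')}+\tfrac12(B_4-B_3)\overline{(h_4-h_4')\operatorname{sgn}D}.
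$$

The moments we need are

$$
\overline{D^2}=\overline{D^2(h+h')}=3(1-B_1),\qquad \overline{(h+h')^2}=3(1+B_1),
$$

$$
\overline{D^4}=\tfrac{99}4-36B_1+9B_3+\tfrac94B_4<15.23 .
$$

Hölder's inequality gives $\overline{|D|}\ge(\overline{D^2})^{3/2}/(\overline{D^4})^{1/2}>0.849$. Equation (8) with $x=|D|$ and $P=9/2$ gives

$$
\overline{|D|(h+h')}\ge\tfrac23(1-B_1)-\tfrac9{16}\sqrt{3(1+B_1)}>-0.6 .
$$

The $h_4$ term has modulus at most $\frac12|B_4-B_3|\sqrt{3(1-B_4)}<0.037$. By Eq. (11), the total exceeds

$$
0.357\times0.849-0.417\times0.6-0.037>0.015 .
$$

(b) After one step, all profiles lie in a fixed compact set, because they are Gaussian smoothings of a fixed mass. Let $\theta=\min(1,\sigma/\Sigma)$, with $\theta=1$ where $\Sigma=0$. One step is $K(u-y)$, with

$$
\langle\phi y\rangle=\alpha_c\big\langle\theta\,[1+\eta\lambda/2\pm\eta(s-\tfrac12)]\,E[(u-u')_+(\phi-\phi')]\big\rangle+o(\eta).
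$$

Let $y_0$ be this expression with the square bracket containing $\eta$ replaced by 1, and without the remainder. Put $A_k=\alpha_c(1-B(kR))$.

Since $0\le\theta\le1$, the Cauchy–Schwarz inequality gives $\langle\phi y_0\rangle^2\le\langle uy_0\rangle\langle\phi A\phi\rangle$. Taking $\phi=A^{-1}y_0$ verifies the hypothesis of Lemma 2. This hypothesis survives weak limits of $y_0$.

Along a convergent sequence, therefore, either the norm drops by a fixed amount, or $u\to U\in V$ and $\langle(1-\theta)E(u-u')_+^2\rangle\to0$ in both steps. In the second case $\theta$ may be replaced by 1 in the terms of order $\eta$. Using $s_{-U}=1-s_U$ for nonzero $U$, we get

$$
\|\Phi u\|^2-\|u\|^2\le2\eta\,\alpha_c(1-B_1)\langle U^2\rangle\,[\lambda+\Gamma(U)]+o(\eta).
$$

The descent argument of Theorem 1 now applies.

(c) We first locate the cap at $\eta=c=0$. Convexity in $h'\in[-3/2,3]$ gives

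$$
E(h'-h)_+\le\tfrac29(3-h)(B_1h+\tfrac32). \tag{12}
$$

For $u=bh$ with $b>0$, the identity $\alpha_c(1-B_1)=1+e^\tau$ gives

$$
\frac{\Sigma-\sigma}{\sigma_0}=b\,[e^\tau h+\alpha_cE(h'-h)_+]-1\le3be^\tau-1-be^\tau(1-\vartheta)(3-h),
$$

with equality at the peaks. Here

$$
\vartheta=\frac{(1+e^{-\tau})(1+2B_1)}{3(1-B_1)}<0.98 .
$$

The cap thus first acts at the peaks, when $b=b_*=e^{-\tau}/3$.

For $u=-bh$, the corresponding bracket is $\alpha_cE(h'-h)_++h$. By Eqs. (11) and (12), it is at most $\alpha_c+|h|/3<3e^\tau$. So the cap is inactive in the cellular phase for $b$ near $b_*$.

Consider the profiles $bh+v_\perp$ with the symmetry of $h$ and

$$
|b-b_*|\le L\rho,\qquad \|v_\perp\|\le\rho .
$$

Choose $L$ large, then $\rho$ small, then $\eta\ll\rho^2$. The cap acts only in step 1, and only where $3-h=O(\rho)$. The withheld mass per unit area, in units of $\sigma_0$, is therefore $N=O(\rho^2)$.

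One cycle contracts $v_\perp$ by a fixed factor, up to an error $O(\rho^2)$. It changes $b$ by

$$
\eta(1+e^{-\tau})\,b\,[\lambda+\Gamma(h)+o(1)]-C_1N,
$$

where $o(1)$ vanishes as $\rho\to0$. The coefficient $C_1$ is bounded above and below by positive constants, because the withheld grains would have moved downhill from near a peak.

For $b\le b_*-L\rho/2$ we have $N=0$, so $b$ increases. For $b\ge b_*+L\rho/2$ we have $N\ge C^{-1}\rho^2$, so $b$ decreases. Every change is $O(\rho^2)$. This convex set is therefore invariant, and Schauder's theorem applies as before. Let $\rho\to0$. ∎

*Relation to Earlier Work.*— The symmetry that alternation breaks here is the one identified in Refs. [2,4], but the consequence differs. In a smooth model, all planforms of one wavenumber branch from the flat state at the same drive. Hexagons persist below that drive only at finite amplitude [1].

Here the symmetry-breaking term $T(U,\cdot)$ is of first degree in $U$, so it shifts the onset itself. Such shifts are known for pointwise nonsmooth terms [11,12]. Under alternation, the shift cancels for stripes and squares and survives for hexagons. With short hops the cap then fixes the amplitude, independently of $c$, and stabilizes the shape through the corner of Lemma 3.

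## IV. Conclusion

We have derived a hexagon criterion for the KJM model. For short hops at equal strength, hexagons appear above $\lambda=-4I|\varepsilon_1-\varepsilon_2|/3\pi$, whereas stripes and squares flatten for all $\lambda<0$. The phase rule observed by KJM follows. A compromise between squares and stripes is not required: two conditions that each flatten the layer produce hexagons when alternated.

These results are asymptotic, and the box is fixed before the limit is taken. Flattening means decay to an amplitude negligible compared with that of the hexagons. Attraction means entry into an arbitrarily small neighborhood of the hexagonal orbit, modulo translations. Theorem 4 gives existence and the threshold at the KJM diffusion ratio, but not stability against nonsymmetric perturbations. The particular simulation in Ref. [8], which combines finite hops with $\varepsilon=\pm3$, and its localized structures remain outside our theorems.
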